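\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\tam}{\mathcal{T}}
\newcommand{\nofull}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Maximal chains of a given length in the Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximal chain in the Tamari lattice $\tam_n$ may have any length $\ell$ from $n-1$ to $\binom n2$. Formulas for the number $c_n(\ell)$ of chains of length $\ell$ are known only at the two ends of this range. We determine the growth of $c_n(\ell)$ throughout the range. If $\ell/n\to\infty$ and $\ell/\binom n2\to\alpha$, then $c_n(\ell)^{1/\ell}\sim\gamma(\alpha)\,n$, where $\gamma$ is given explicitly by complete elliptic integrals. For example, $\gamma(0)=1/\pi$ and $\gamma(1)=\sqrt e/8$. If $\ell=O(n)$, then $c_n(\ell)=n^{\min(\ell,\,2\ell-2n)}e^{O(n)}$. We also prove Nelson's conjecture on chains with no plus-full-sets.
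\end{abstract}

\maketitle

\section{Introduction}

The Tamari lattice $\tam_n$ orders the bracketings of $n+1$ letters by applying the associative law in one direction only \cite{Tam,FT}. Its Hasse diagram is the graph of the associahedron. Its maximal chains are the ways of turning the left bracketing into the right one by single steps, and they are also the maximal green sequences of the linearly oriented quiver of type $A_{n-1}$ (see \cite{BDP}).

The Kreweras and Stanley lattices are defined on the same Catalan set, and both are graded. The first has $n^{n-2}$ maximal chains, and those of the second are counted by the hook length formula. Knuth records these facts and leaves the Tamari case open \cite[Section 7.2.1.6]{Knu4}. Since $\tam_n$ is not graded, there is one enumeration problem for each length.

\begin{defn}
Let $N=\binom n2$. We write $c_n(\ell)$ for the number of maximal chains of length $\ell$ in $\tam_n$, and $Z_n(t)=\sum_\ell c_n(\ell)t^\ell/\ell!$.
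\end{defn}

At the long end, Fishel and Nelson \cite{FN} identified the chains of length $N$ with standard shifted staircase tableaux, so that
\begin{equation}\label{eq:longest}
c_n(N)=N!\prod_{k=1}^{n-1}\frac{(k-1)!}{(2k-1)!}=\Big(\frac{\sqrt e}{8}\,n\Big)^{N}e^{O(n\log n)}.
\end{equation}
At the short end, Nelson \cite{Nel} proved that for fixed $i$, $c_n(n+i)$ is a polynomial in $n$ of degree $3i+3$, and conjectured its top two coefficients in a binomial basis. Dahlberg and Fishel \cite{DF} have since studied maximal chains in lattices lying between $\tam_n$ and the weak order. We know of no earlier asymptotic formula for the lengths in between. Ours involves the following functions.

\begin{defn}\label{def:gamma}
For $0<\kappa<1$, let $K$ and $E$ be the complete elliptic integrals of the first and second kind with modulus $\kappa$. Put
\[
\theta=\frac{\pi\kappa}{2(K-E)},\qquad u=\frac{\kappa K}{K-E},\qquad \alpha=u^2-\theta^2-1,\qquad F=\frac\alpha2+\kappa u-1-\log\kappa,
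\]
\[
\gamma=\frac{\alpha}{4\theta}\exp\Big(\frac F\alpha-1\Big).
\]
\end{defn}

We will see that $\kappa\mapsto\alpha$ is a bijection of $(0,1)$, and that $\gamma$, as a function of $\alpha$, extends continuously to $[0,1]$. Table \ref{tab} lists some values.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\kappa^2$&$1$&$0.9999$&$0.99$&$0.9$&$0.5$&$0$\\ \hline
$\alpha$&$0$&$0.342$&$0.543$&$0.733$&$0.914$&$1$\\ \hline
$\gamma$&$1/\pi\approx0.318$&$0.296$&$0.279$&$0.259$&$0.230$&$\sqrt e/8\approx0.206$\\ \hline
\end{tabular}
\caption{The growth constant $\gamma$}\label{tab}
\end{table}

Our main result is Theorem \ref{thm:main}: whenever $\ell/n\to\infty$ and $\ell\le N$,
\[
c_n(\ell)=\big((\gamma(\ell/N)+o(1))\,n\big)^{\ell}.
\]
In particular, a chain whose length is much larger than $n$ and much smaller than $n^2$ has, in geometric mean, about $n/\pi$ choices per step. The remaining lengths $\ell=O(n)$ are treated in Theorem \ref{thm:linear}, up to a factor $e^{O(n)}$. There the behavior changes at $\ell=2n$. Nelson's conjecture is Corollary \ref{cor:nelson}. We do not obtain an exact formula for $c_n(\ell)$ in general.

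Section \ref{sec:prelim} gives the constructions of chains that we need. In Section \ref{sec:upper} we encode trees by words, so that the steps of a chain move particles to the right. This bounds $Z_n$ from above in terms of an arbitrary monotone potential. In Section \ref{sec:lower} we bound $c_n(\ell)$ from below by counting skew shifted tableaux near a given height function. In Section \ref{sec:shape} we construct a potential and a height function for which the two bounds agree. Short chains are counted in Section \ref{sec:short}, and the main theorem is assembled in Section \ref{sec:main}.

Several of our tools are borrowed. The word of a tree is the contour of its natural embedding, as in \cite{BM}. The eigenvalues in Lemma \ref{lem:fermion} are those of free fermions \cite{LSM}. The entropy in Section \ref{sec:lower} is that of the bead model \cite{Bou}, used for tableaux in \cite{Sun,Gor,KP}, and the patching argument follows \cite{CKP}. We include proofs of the versions we need. The complex Burgers equation was introduced for limit shapes of dimers in \cite{KO}. For limit shapes of square and shifted staircase tableaux, see \cite{PR,LPS}. What is new here is the comparison of all chains of $\tam_n$ with a single line of particles, and the solution of the resulting free boundary problem.

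\section{Preliminaries}\label{sec:prelim}

We view $\tam_n$ as the set of binary trees with $n$ nodes, labeled $1,\dots,n$ from left to right. A tree with left subtree $A$ and right subtree $B$, either possibly empty, is written $(A,B)$. A cover replaces a subtree
\[
((A,B),C)\qquad\text{by}\qquad(A,(B,C)).
\]
If $a<b$ are the two nodes outside $A,B,C$, we call this the \emph{rotation at $(a,b)$}. Note that $|B|=b-a-1$. The \emph{left arm} consists of the root and the nodes reached from it by left edges, and the \emph{right arm} is defined likewise. The minimum $\hat0$ is the left comb, in which every node is on the left arm, and $\hat1$ is the right comb. Reflection of trees reverses the order.

The following properties are immediate.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item A tree has $n-1$ neighbors in the Hasse diagram, one for each of its edges. Hence $c_n(\ell)\le(n-1)^\ell$.
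\item Along a saturated chain, the right subtree of each node can only gain nodes and its left subtree can only lose nodes. The rotation at $(a,b)$ puts $b$ into the right subtree of $a$, so it occurs at most once.
\item The rotation at $(a,b)$ adds $a$ to the right arm if $b$ is on that arm. Otherwise it leaves the right arm unchanged.
\end{enumerate}
\end{lem}

For a tree $S$, let $d^+(S)$ and $d^-(S)$ be the numbers of nodes off the right arm and off the left arm, respectively. Let $S_v$ be the subtree rooted at $v$, and put $h(S)=\prod_v|S_v|$.

\begin{lem}\label{lem:shortest}
The shortest saturated chains from $S$ to $\hat1$ have length $d^+(S)$. Their number is $d^+(S)!/\prod|S_v|$, the product being over the nodes off the right arm. The mirror statement holds for chains from $\hat0$ to $S$.
\end{lem}

\begin{proof}
Each step of such a chain adds a node to the right arm. A node can be added exactly when its parent in $S$ is on the arm. So we are counting linear extensions of a forest, and the hook formula for forests applies \cite[Exercise 5.1.4-20]{Knu3}.
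\end{proof}

Let $P_n=\{(a,b):1\le a<b\le n\}$, ordered componentwise, and call its elements \emph{cells}. A tree in which no node has two children is a word in $\{\mathsf L,\mathsf R\}^{n-1}$, read from the root. Replacing $\mathsf{LR}$ by $\mathsf{RL}$, or a final $\mathsf L$ by $\mathsf R$, is a rotation. Under these moves the words form the lattice of order ideals of $P_n$: the cell $(a,b)$ is the $(b-a)$-th move of the $a$-th letter $\mathsf R$, its creation counting as its first move. This is the correspondence behind \eqref{eq:longest}. A \emph{skew shape} is a difference $J\setminus I$ of ideals $I\subseteq J$, and $e(J\setminus I)$ is its number of linear extensions.

\begin{lem}\label{lem:skew}
We have $c_n(\ell)\ge1$ for $n-1\le\ell\le N$. If $|J\setminus I|+2n\le\ell\le N$, then $c_n(\ell)\ge e(J\setminus I)$.
\end{lem}

\begin{proof}
Fix a saturated chain of ideals $J=J_0\subset J_1\subset\cdots\subset P_n$. Follow it for $i$ steps and finish by a shortest chain. The resulting length $i+d^+(J_i)$ grows by $0$ or $1$ with $i$, by Lemma \ref{lem:basic}(3). So every length from $d^+(J)$ to $N-|J|$ occurs between $J$ and $\hat1$. Taking $J=\emptyset$ proves the first claim.

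Likewise, every length from $d^-(I)$ to $|I|$ occurs between $\hat0$ and $I$. Choose two such end pieces of total length $\ell-|J\setminus I|$, and join them by any linear extension of $J\setminus I$.
\end{proof}

In the \emph{balanced tree} on $n$ nodes, the two subtrees of every node differ in size by at most one, the left one never being the larger. The subtrees rooted at depth $i$ have sizes differing by at most one, and at most $n/2^i$. Hence this tree has $\log h=O(n)$. For $1\le w_0\le n$ there is a depth at which all sizes are $w$ or $w+1$, with $w_0\le w\le3w_0$.

\begin{lem}\label{lem:parallel}
Choose $m$ subtrees of the balanced tree at a common depth, of sizes $w_1,\dots,w_m\le w+1$. Form $S^-$ by replacing them with left combs, and $S^+$ by replacing them with right combs. Let $d=d^-(S^-)+d^+(S^+)$. If $\ell^*=\ell_1+\dots+\ell_m$, then
\[
c_n(d+\ell^*)\ge n^d\,(w+1)^{-2n}e^{-O(n)}\;\ell^*!\prod_{i=1}^m\frac{c_{w_i}(\ell_i)}{\ell_i!}.
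\]
\end{lem}

\begin{proof}
Go from $\hat0$ to $S^-$ by a shortest chain, then shuffle maximal chains of the chosen subtrees, then go from $S^+$ to $\hat1$ by a shortest chain. Apply Lemma \ref{lem:shortest}, with $h(S^\pm)\le(w+1)^ne^{O(n)}$ and $j!\ge n^je^{-n}$.
\end{proof}

Finally, consider particles on a line or on a cycle, at most one per site. A \emph{hop} moves a particle one step forward to an empty site.

\begin{lem}\label{lem:fermion}
Let $U$ be the $0$--$1$ matrix of hops for $k$ particles on $m$ sites.
\begin{enumerate}
\item On a line, the largest eigenvalue of $\frac12(U+U^{\mathsf T})$ is at most $\frac m\pi\sin\frac{\pi k}m+2$.
\item On a cycle, with $0<k<m$, the spectral radius of $U$ is at least $\frac m\pi\sin\frac{\pi k}m$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $U$ is the action of the one-particle shift, as a derivation, on $\bigwedge^k\mathbb R^m$. On the cycle, one entry of the shift is given the sign $(-1)^{k-1}$. In (1) the largest eigenvalue is therefore $\sum_{j=1}^k\cos\frac{\pi j}{m+1}\le\sum_{j=0}^{k-1}\cos\frac{\pi j}m$, and we compare with an integral. In (2) the sum of $k$ consecutive $m$-th roots of $(-1)^{k-1}$ is an eigenvalue, of modulus $\sin\frac{\pi k}m/\sin\frac\pi m$.
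\end{proof}

\section{Representation of trees by words, and an upper bound}\label{sec:upper}

\begin{defn}
The \emph{word} of a nonempty tree is defined by $\omega((A,B))=\hat A\,\check B$, where
\[
\hat A={+}\,\omega(A)\,{-},\qquad \check B={-}\,\omega(B)\,{+}
\]
for nonempty $A$ and $B$, while $\hat\emptyset$ and $\check\emptyset$ are empty. We read the letters as $\pm1$. For $S\in\tam_n$, the word $\omega(S)$ has $2n-2$ letters, with sum zero.
\end{defn}

A rotation with $B\neq\emptyset$ changes a factor of the word as follows:
\begin{equation}\label{eq:move}
({+}\,\hat A\,{-})\ \omega(B)\ ({+}\,{-}\,\check C)\quad\longmapsto\quad(\hat A\,{-}\,{+})\ \omega(B)\ ({-}\,\check C\,{+}).
\end{equation}
If $B=\emptyset$, it changes ${+}\,\hat A\,{-}\,\check C$ to $\hat A\,{-}\,\check C\,{+}$. In both cases the rotation is a succession of swaps ${+}{-}\mapsto{-}{+}$. In \eqref{eq:move}, at least one swap occurs in each pair of parentheses.

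\begin{defn}
For $\theta>0$, let $Q=(-1,1)\times(-\theta,\theta)$, with coordinates $(x,\tau)$. A \emph{potential} is a $C^1$ function $V$ on $Q$ with $V_x\le0$ and $|V_\tau|\le1$, which tends to a constant independent of $x$ as $\tau\to\theta$, and to another as $\tau\to-\theta$. Put
\[
\lambda(\mu,r)=\max_{0\le\rho\le1}\Big[\mu\big(\rho-\tfrac12\big)+\frac r\pi\sin\pi\rho\Big],\qquad D(V)=\iint_Q\lambda\big(V_\tau,e^{V_x}\big)\,dx\,d\tau.
\]
Note that $\lambda\ge0$ for $r\ge0$.
\end{defn}

\begin{thm}\label{thm:upper}
\begin{enumerate}
\item For $2\le L\le n$ and $t>0$,
\[
\log Z_n(t)\le nL\log L+\Big(\frac1\pi+O\Big(\frac1L\Big)\Big)nt,
\]
with an absolute implied constant.
\item For every potential $V$, $\ \log Z_n(2\theta n)\le(D(V)+o(1))N$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (2). The same argument with $V=0$ and arbitrary $t$ has no $o(\cdot)$ terms, and gives (1).

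We may assume that $V$ is smooth on $\overline Q$. Indeed, $V$ is bounded and monotone in $x$, so its gradient is integrable. Extend $V$ past each side of $Q$ by its boundary values, and mollify. This gives a smooth potential for a slightly larger $\theta$. It changes $D(V)$ arbitrarily little, because $\lambda(\mu,e^s)$ is Lipschitz for $s\le0$, and $Z_n(t)$ increases with $t$.

\emph{Step 1: reduction to an eigenvalue.} Fix $L$. Call a subtree \emph{large} if it has at least $L$ nodes, and \emph{small} otherwise. A rotation is \emph{minor} if its middle subtree $B$ is small. By Lemma \ref{lem:basic}(2), a chain has at most $nL$ minor rotations. For $S\lessdot S'$, let $U(S',S)$ be $1/L$ if the rotation is minor and $1$ if it is not. Let all other entries of $U$ be zero. Then
\[
Z_n(t)\le L^{nL}\,e^{tU}(\hat1,\hat0).
\]
Let $t=2\theta n$. For $0\le s\le t$, put
\[
v_i=nV\Big(\frac in-1,\frac sn-\theta\Big),\qquad \Psi_s(S)=\frac14\sum_{i=1}^{2n-2}\omega_i(S)\,v_i.
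\]
Write $\mu_i$ and $r_i$ for the values of $V_\tau$ and $e^{V_x}$ at the same point. A swap at positions $i,i+1$ changes $\Psi_s$ by $\frac12(v_{i+1}-v_i)\le0$, so no rotation increases $\Psi_s$. Also $\Psi_0=\Psi_t=0$.

The vector $f_s(S)=e^{\Psi_s(S)}e^{sU}(S,\hat0)$ solves a linear differential equation. Differentiating its Euclidean norm gives $\frac d{ds}\log\|f_s\|\le\Lambda_s$, where $\Lambda_s$ is the largest eigenvalue of the symmetric matrix with entries
\[
M(S,S)=\frac14\sum_i\omega_i(S)\mu_i,\qquad M(S,S')=M(S',S)=\frac12U(S',S)e^{\Psi_s(S')-\Psi_s(S)}\quad(S\lessdot S').
\]
We claim that, uniformly in $s$,
\begin{equation}\label{eq:eigen}
\Lambda_s\le\frac12\sum_{i=1}^{2n-2}\lambda(\mu_i,r_i)+O(n/L)+o(n).
\end{equation}
Since $\|f_0\|=1$, integrating over $s$ and then letting $L\to\infty$ proves the theorem.

\emph{Step 2: cutting a tree into segments.} Call the root of a large subtree a \emph{fork}, a \emph{link} or a \emph{bud} according as two, one or none of its own two subtrees are large. A link is a \emph{left} or \emph{right} link according to the side of its large subtree. The buds root disjoint subtrees, so there are at most $n/L$ buds, and fewer forks. The links form at most $2n/L$ maximal vertical paths. Cut each path, from the top, into \emph{segments} of $L$ links, the last possibly shorter. There are at most $3n/L$ segments.

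Consider a rotation that is not minor, into or out of $S$. If $A$ or $C$ is large, then the corresponding edge of $S$ meets a fork. Otherwise the rotation exchanges a left link and a right link that are adjacent, each keeping its small subtree. Call it \emph{interior} if these links lie in the same segment. This property is the same seen from either tree.

At most $6n/L$ rotations at $S$ are neither minor nor interior, and the minor ones have weight $1/L$. So the entries of $M$ from non-interior rotations form a nonnegative symmetric matrix with row sums $O(n/L)$. Deleting them changes $\Lambda_s$ by $O(n/L)$.

\emph{Step 3: the interior rotations.} The remaining matrix is block diagonal, with one block for each class of trees connected by interior rotations. Within a class, each segment has a fixed number $m$ of links, of which a fixed number $k=\rho m$ are left links. The class is the product, over the segments, of the $\binom mk$ arrangements of left and right links. An interior rotation is a hop of a left link in one factor.

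A segment occupies two windows of the word. The first, $W$, has a factor ${+}$ for each left link and a factor $\hat A\,{-}$ for each right link. The second, $W'$, has factors ${-}\,\check C$ and ${+}$ respectively, in reverse order. The windows have lengths between $m$ and $2L^2$, and their positions are the same throughout the class. Their letter sums are $2k-m$ and $m-2k$. The letters outside all windows are four for each fork, together with the words of the subtrees rooted at buds. These words have sum zero and length less than $4L$.

On a window or on the word of a bud, $\mu_i$ and $r_i$ vary by $o(1)$. Let $\mu,r$ and $\mu',r'$ be their values at the first positions of $W$ and $W'$. Then, throughout the class,
\[
M(S,S)=\sum_{\text{segments}}\frac m2\big(\rho-\tfrac12\big)(\mu-\mu')+O(n/L)+o(n).
\]
By \eqref{eq:move}, an interior rotation makes at least one swap in $W$ and one in $W'$. Hence it has
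\[
e^{\Psi_s(S')-\Psi_s(S)}\le\sqrt{rr'}+o(1)\le\tfrac12(r+r')+o(1).
\]
Increasing nonnegative off-diagonal entries cannot decrease the largest eigenvalue. By Lemma \ref{lem:fermion}(1), a segment therefore contributes at most
\[
\frac m2\Big[\mu\big(\rho-\tfrac12\big)+\frac r\pi\sin\pi\rho\Big]+\frac m2\Big[\mu'\big(\tfrac12-\rho\big)+\frac{r'}\pi\sin\pi(1-\rho)\Big]+2+o(1).
\]
This is at most $\frac m2\lambda(\mu,r)+\frac m2\lambda(\mu',r')+2+o(1)$. The windows are disjoint, each has length at least $m$, and $\lambda\ge0$. Summing over the segments gives \eqref{eq:eigen}.
\end{proof}

\section{Skew tableaux and a lower bound}\label{sec:lower}

We count linear extensions by volume. The increasing real arrays on a skew shape with $\ell$ cells, with entries in an interval of length $t$, have volume $e(J\setminus I)\,t^\ell/\ell!$.

We use the following device twice. Suppose that in a family of weakly increasing arrays, $\nu$ cells have fixed entries and the other entries fill a set of volume $v$. Add $\varepsilon(a+b)$ to the entry in each cell $(a,b)$, and add a further arbitrary number in $[0,\varepsilon)$ to each fixed entry. The new arrays are strictly increasing and have volume $v\varepsilon^\nu$. We call this \emph{thickening} by $\varepsilon$.

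For $g,g'>0$, put
\[
\sigma(g,g')=1+\log\Big(\frac{g+g'}\pi\,\sin\frac{\pi g'}{g+g'}\Big).
\]

\begin{lem}\label{lem:local}
Let $g,g',\delta>0$ and let $M$ be large. On a box with sides $M$ or $M+1$, the increasing arrays with $|t_{ab}-ga-g'b|\le\delta M$ have volume at least $\exp(M^2(\sigma(g,g')-\delta))$.
\end{lem}

\begin{proof}
Let $G=g+g'$. By continuity we may assume that $g'/G=k/P$ is rational, and we may take $P$ as large as we like. Let $U$ be the hop matrix for $k$ particles on a cycle of $P$ sites. In a closed walk of length $mP$, each bond is crossed $m$ times. Since $U^P$ is nonnegative, Lemma \ref{lem:fermion}(2) gives
\[
\limsup_{m\to\infty}\big(\operatorname{tr}U^{mP}\big)^{1/mP}\ge\frac P\pi\sin\frac{\pi k}P.
\]

Give the steps of such a walk increasing times in $(0,mG)$. Repeat the walk periodically in time, and lift it from the cycle to $\mathbb Z$. Number the particles from right to left and the empty sites from left to right, so that the first crossing of a fixed bond after time $0$ is of particle $0$ with empty site $0$. Let $t_{ab}$ be the time at which particle $a$ passes empty site $b$. This array on $\mathbb Z^2$ is increasing, determines the timed walk, and satisfies
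\[
t_{a+k,\,b+k-P}=t_{ab},\qquad t_{a+m,\,b+m}=t_{ab}+mG,\qquad 0<t_{00}<mG.
\]
In particular $t_{ab}-ga-g'b=O(m)$, with a constant depending on $P$ and $G$. There are $mP$ orbits of cells under the two translations. In these coordinates the arrays have volume $\operatorname{tr}(U^{mP})(mG)^{mP}/(mP)!$. For suitable arbitrarily large $m$, this is at least $\exp(mP(\sigma(g,g')-\delta/4))$.

Let $y=((P-k)a+kb)/P$. The \emph{seam} consists of the cells with $b-a\in P\mathbb Z$ or $y\in[0,1)+m\mathbb Z$. The first condition gives $m$ orbits, whose entries can be listed increasingly in $(0,2mG)$. The second gives $P$ orbits. So the entries on the seam range over a set of volume at most $(2eG)^m\,O(m)^P$. Take $P$ large and then $m$ large. By Fubini's theorem, we can fix the entries on the seam so that the other orbits retain volume at least $\exp(mP(\sigma(g,g')-\delta/2))$.

The seam divides the rest of $\mathbb Z^2$ into translated tiles, each containing one cell from every remaining orbit. Cells of different tiles are never adjacent, so the tiles can be filled independently. Do so for the $M^2/mP-O(M)$ tiles inside the box, fix all other entries, and thicken by $\delta/4$. The proportion of fixed cells is at most $1/P+1/m+O(1/M)$, so for large $P$ and $m$ the stated bound follows.
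\end{proof}

\begin{defn}\label{def:height}
A \emph{height function} is a Lipschitz function $H$ on $\overline Q$, even in $x$ and $C^1$ on $Q$, with $H(\pm1,\tau)=\frac12$ and the following properties. Writing $H_x=\frac12-\rho$ and $H_\tau=j$, we have $0\le\rho\le1$ and $0\le j\le\frac1\pi\sin\pi\rho$. Moreover $H$ is smooth where $j>0$, and $\int_{-1}^1 j\,dx$ is a positive constant. Put
\[
\mathcal A(H)=\iint_Qj\,dx\,d\tau,\qquad \mathcal E(H)=\iint_{j>0}j\Big(1+\log\frac{\sin\pi\rho}{\pi j}\Big)dx\,d\tau.
\]
\end{defn}

\begin{thm}\label{thm:lower}
Every height function has $\mathcal A(H)\le1$. If $\ell\le N$ and $\ell/N\to\mathcal A(H)$, then
\[
c_n(\ell)\,\frac{(2\theta n)^\ell}{\ell!}\ge\exp\big((\mathcal E(H)-o(1))N\big).
\]
\end{thm}

\begin{proof}
The map $(x,\tau)\mapsto(a,b)=(H-\frac x2,H+\frac x2)$ sends $\{x>0,\ j>0\}$ diffeomorphically onto an open subset $O$ of the triangle $0\le a\le b\le1$. Its Jacobian has absolute value $j$. So $O$ has area $\mathcal A(H)/2$, which proves the first claim.

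On the triangle, let $\varphi(a,b)$ be the least $\tau\in[-\theta,\theta]$ with $H(b-a,\tau)\ge(a+b)/2$, or $\theta$ if there is none. Since $|H_x|\le\frac12$, the function $\varphi$ is weakly increasing in both variables. On $O$ it is smooth, with gradient $((1-\rho)/j,\rho/j)$. Hence $\sigma(\nabla\varphi)\ge1$ on $O$, and $\iint_O\sigma(\nabla\varphi)=\mathcal E(H)/2$.

Fix $0<\varepsilon<1$. Choose a compact $O'\subset O$ with
\[
\iint_{O'}\sigma(\nabla\varphi)\ge\tfrac12\mathcal E(H)-\varepsilon,\qquad \operatorname{area}(O\setminus O')\log\tfrac1\varepsilon\le\varepsilon.
\]
Cover the plane by half-open grid squares of side $\eta$, and call a square \emph{good} if it meets $O'$. For small $\eta$, all good squares lie in one compact subset of $O$, independent of $\eta$. Assign the cell $(a,b)\in P_n$ to the square containing $(a/n,b/n)$.

For some $\theta'<\theta$, the cells of the good squares lie in the skew shape
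\[
H\Big(\frac{b-a}n,-\theta'\Big)<\frac{a+b}{2n}\le H\Big(\frac{b-a}n,\theta'\Big).
\]
This shape has $(\theta'/\theta)\mathcal A(H)N+O(n)$ cells. For large $n$ we may enlarge it, one cell at a time, to a skew shape $J\setminus I$ with exactly $\ell-2n$ cells.

Fill each good square by Lemma \ref{lem:local}, with $\delta=\eta$ and with the gradient of $\varphi$ at its center. After adding a constant on each square, the entries are within $C\eta^2n$ of $n\varphi(a/n,b/n)$, where $C$ does not depend on $\eta$. Give every other cell the fixed entry $n\varphi(a/n,b/n)$. Now add $2C\eta^2n(i+i')$ to all entries in the square with grid position $(i,i')$. The arrays become weakly increasing on the whole shape. Thicken them by $\varepsilon$.

The entries now lie in an interval of length $n(2\theta+2\varepsilon+O(\eta))$. For small $\eta$ and large $n$, the arrays have volume at least $\exp(n^2(\frac12\mathcal E(H)-3\varepsilon))$. By Lemma \ref{lem:skew}, $c_n(\ell)\ge e(J\setminus I)$. Replacing $\ell-2n$ by $\ell$ in the volume formula costs a factor $e^{O(n\log n)}$. Let $\eta\to0$ and then $\varepsilon\to0$.
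\end{proof}

\section{An elliptic limit shape}\label{sec:shape}

Fix $\kappa\in(0,1)$, and use the notation of Definition \ref{def:gamma}. Write $\Delta=K-E$ and $\partial=\kappa(1-\kappa^2)\,d/d\kappa$, and let $q=e^{-2y}$ be the nome of $\kappa$. We need the classical identities \cite[Chapters 19 and 22]{DLMF}
\begin{equation}\label{eq:classical}
\partial K=\kappa^2K-\Delta,\qquad \partial\Delta=\kappa^2(K-\Delta),\qquad q\frac d{dq}=\frac{2K^2}{\pi^2}\,\partial,
\end{equation}
\begin{equation}\label{eq:lambert}
R:=\sum_{m\text{ odd}}\frac{q^m}{(1-q^m)^2}=\sum_{d\ge1}\frac{d\,q^d}{1-q^{2d}}=\frac{K\Delta}{2\pi^2}.
\end{equation}
The last equality is the Fourier series of $\operatorname{sn}^2$ evaluated at $0$. Below, all sums over $m$ are over odd positive integers.

Let $\kappa_1$ be the modulus with nome $q^2$, and $K_1$ its complete integral of the first kind. Landen's transformation gives $2\sqrt{\kappa_1}K_1=\kappa K$. Put $C=4\pi/(\kappa K)$. The Fourier series of $\operatorname{sn}$ reads
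\[
\zeta(w):=i\sqrt{\kappa_1}\,\operatorname{sn}\Big(\frac{2K_1w}\pi,\kappa_1\Big)=i\sum_ma_m\sin mw,\qquad a_m=\frac{Cq^m}{1-q^{2m}}.
\]
Define also
\[
f(w)=-\theta\sum_ma_m\coth(my)\cos mw.
\]
Both series converge for $|\Im w|<2y$. We work on the cylinder $\mathcal Y=\{|\Im w|<y\}/2\pi\mathbb Z$. By \eqref{eq:lambert}, $\theta CR=1$, which says that $f(0)=-1$ and $f(\pi)=1$.

The following properties of $\zeta$ are standard properties of $\operatorname{sn}$. We have $|\zeta|=1$ on the boundary of $\mathcal Y$ and $|\zeta|<1$ inside. We have $\Im\zeta>0$ for $0<\Re w<\pi$, including on the boundary. On $\Re w=\pi$, the function $\zeta$ is real and runs upward from $-1$ through $\zeta(\pi)=0$ to $1$, with nonzero derivative. Also $\zeta(w+\pi)=-\zeta(w)$. Both $\zeta$ and $f$ take conjugate values at $w$ and $-\bar w$.

\begin{prop}\label{prop:burgers}
There is a continuous function $z$ on $Q$, with $0<|z|\le1$ and $\Im z\ge0$, having the following properties.
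\begin{enumerate}
\item Off finitely many analytic arcs, $z$ is smooth and $z_\tau+zz_x=0$. It is smooth wherever $\Im z>0$.
\item $z(-x,\tau)=-\overline{z(x,\tau)}$.
\item $\Im z\to0$ as $x\to\pm1$, and $|z|\to1$ locally uniformly in $x$ as $\tau\to\pm\theta$.
\item $\int_{-1}^1\Im z(x,0)\,dx=\pi\alpha/(2\theta)$, and this number is positive.
\end{enumerate}
\end{prop}

\begin{proof}
We solve the equation
\begin{equation}\label{eq:char}
f(w)+\tau\zeta(w)=x,\qquad w\in\mathcal Y,
\end{equation}
counting solutions with multiplicity. Comparing the two series gives, for real $\xi$,
\[
f(\xi\pm iy)\mp\theta\zeta(\xi\pm iy)=-\theta\sum_m\frac{a_m\cos m\xi}{\sinh my}\in\mathbb R.
\]
Let $x_0=f(\pi+iy)=\theta\sum_m a_m\coth(my)\cosh(my)$, so that $x_0>1$. On the upper boundary circle, $f+\tau\zeta$ has imaginary part $(\tau+\theta)\Im\zeta$, and its values at $\xi=\pi$ and $\xi=0$ are $\pm(x_0+\tau)$. On the lower circle, the imaginary part is $(\tau-\theta)\Im\zeta$, and these values are $\pm(x_0-\tau)$. Let $|\tau|<\theta$ and let $x$ be real, with $|x|\ne x_0\pm\tau$. By the argument principle, the number of solutions of \eqref{eq:char} is
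\begin{equation}\label{eq:count}
\mathbf 1\{|x|<x_0+\tau\}+\mathbf 1\{|x|<x_0-\tau\}.
\end{equation}
By Hurwitz's theorem, there are at most two solutions for every real $x$.

Let $(x,\tau)\in Q$. If $|x|\ge x_0+\tau$, set $z=\operatorname{sgn}x$. If $|x|\ge x_0-\tau$, set $z=-\operatorname{sgn}x$. These cases are disjoint because $x_0>1$. In the remaining case there are two solutions. Consider the four vertical segments from $0$ or $\pi$ to the boundary of $\mathcal Y$. On each of them $f+\tau\zeta-x$ is real and has the same sign at both ends, so it has an even number of zeros. Hence the two values of $\zeta$ at the solutions are either nonreal and conjugate, or real, nonzero and of the same sign. Let $z$ be the value with positive imaginary part in the first case, and the value of larger modulus in the second.

Rouch\'e's theorem shows that $z$ is continuous where there are two solutions. On a line $|x|=x_0\pm\tau$, the count \eqref{eq:count} drops by one. So, as the line is approached, a solution tends to the only zero on the boundary, where $\zeta=\pm\operatorname{sgn}x$. Thus $z$ is continuous on $Q$.

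At a simple solution, implicit differentiation of \eqref{eq:char} gives $z_\tau+zz_x=0$. Double solutions lie on the vertical segments, and the corresponding points $(x,\tau)$ lie on the analytic curves $\tau=-f'(w)/\zeta'(w)$, $x=f(w)+\tau\zeta(w)$. This proves (1). The substitution $w\mapsto\pi-\bar w$ proves (2).

At $x=1$, the point $w=\pi$ solves \eqref{eq:char}, and $\zeta(\pi)=0$. So as $x\to1$, any nonreal values of $z$ tend to $0$. This proves the first part of (3). For $\tau$ slightly less than $-\theta$, the upper circle contributes $0$ or $-1$ to the argument principle, so \eqref{eq:char} has at most one solution. By Hurwitz's theorem the same holds at $\tau=-\theta$. Therefore, as $\tau$ decreases to $-\theta$, two solutions cannot both stay in a compact subset of $\mathcal Y$, and $|z|\to1$. The case $\tau\to\theta$ is the same.

For (4), take $\tau=0$. The function $f$ is real and even on the real axis, and takes each value at most twice in $\mathcal Y$. So it maps $(0,\pi)$ increasingly onto $(-1,1)$, and $z(f(w),0)=\zeta(w)$. Hence
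\[
\frac{2\theta}\pi\int_{-1}^1\Im z(x,0)\,dx=\theta^2\sum_mma_m^2\coth my=\theta^2C^2\sum_m\frac{mq^{2m}}{(1-q^m)^3(1+q^m)}.
\]
This is positive. To evaluate it, use
\[
\frac{4X^2}{(1-X)^3(1+X)}=\frac{X(1+X)}{(1-X)^3}-\frac X{1-X^2}.
\]
Computing $\zeta'(0)$ in two ways gives $\sum_m mq^m/(1-q^{2m})=4/C^2$. With $\theta CR=1$ and \eqref{eq:classical}, the expression becomes
\[
\frac q{4R^2}\frac{dR}{dq}-\theta^2=\frac{\partial(K\Delta)}{\Delta^2}-\theta^2=u^2-1-\theta^2=\alpha.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:match}
There are a potential $V$ and a height function $H$ with $\mathcal A(H)=\alpha$ and $D(V)=\mathcal E(H)$. Moreover, $0\le D(V)\le4\theta/\pi$.
\end{prop}

\begin{proof}
Write $z=re^{i\pi\rho}$ with $0\le\rho\le1$, and let $j=\Im z/\pi$. The forms
\[
\log z\,dx-z\,d\tau\qquad\text{and}\qquad z\,dx-\tfrac12z^2\,d\tau
\]
are continuous on $Q$ and closed off finitely many analytic arcs. By Green's theorem they are closed on $Q$. The first form yields $C^1$ functions $V$ and $H$ with
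\[
V_x=\log r,\qquad V_\tau=-r\cos\pi\rho,\qquad H_x=\tfrac12-\rho,\qquad H_\tau=j.
\]
By Proposition \ref{prop:burgers}(3), $V$ is a potential and $H$ is constant on each side $x=\pm1$. By (2), $H$ is even in $x$, so we may normalize $H(\pm1,\tau)=\frac12$. The imaginary part of the second form shows that $\int j\,dx$ does not depend on $\tau$. Hence $H$ is a height function, and $\mathcal A(H)=\alpha$ by (4).

Since $V_\tau=-r\cos\pi\rho$, the maximum defining $\lambda(V_\tau,r)$ is attained at $\rho$. So $\lambda(V_\tau,r)=j-V_\tau H_x$. Next,
\[
\iint_Q(V_xH_\tau-V_\tau H_x)\,dx\,d\tau=\oint V\,dH=0.
\]
To see this, exhaust $Q$ by rectangles, and use that $V$ is bounded, that $j\to0$ at the sides $x=\pm1$, and that $V$ is constant on the other two sides. Therefore $D(V)=\iint_Q j(1-\log r)=\mathcal E(H)$. The last claim follows from $0\le r(1-\log r)\le1$.
\end{proof}

\begin{prop}\label{prop:value}
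In Proposition \ref{prop:match}, $D(V)=F$. As $\kappa$ increases from $0$ to $1$, $\alpha$ decreases strictly from $1$ to $0$. The limits of $\gamma$ at $\kappa=0$ and $\kappa=1$ are $\sqrt e/8$ and $1/\pi$, respectively.
\end{prop}

\begin{proof}
The power series of $K$ and $E$ give, as $\kappa\to0$,
\begin{equation}\label{eq:zero}
\kappa\theta\to2,\qquad\alpha=1+O(\kappa^2),\qquad F+\log\kappa\to\tfrac32.
\end{equation}
As $\kappa\to1$, we have $K\to\infty$, $E\to1$ and $K(1-\kappa)\to0$. Hence $\theta\sim\pi/(2K)$ and $\alpha\sim F\sim2/K$. This gives the limits of $\alpha$ and $\gamma$. The power series of $\Delta/\kappa$ has nonnegative coefficients, so $\theta$ decreases strictly from $\infty$ to $0$. We may therefore use $\theta$ as the parameter.

Let $F^*(\theta)=D(V)$. Apply Theorem \ref{thm:lower} at $\theta$ and Theorem \ref{thm:upper}(2) at any $\theta'$, to the same $c_n(\ell)$. This gives
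\[
F^*(\theta')\ge F^*(\theta)+\alpha(\theta)\log(\theta'/\theta).
\]
Since $\alpha$ is continuous, $F^*$ is a convex function of $\log\theta$ with derivative $\alpha$. So $\alpha$ is monotone, and strictly so because it is analytic and nonconstant.

On the other hand, \eqref{eq:classical} gives
\[
\partial\log\theta=1-\kappa u,\qquad \partial u=u(1-\kappa u)+\kappa^2u-\kappa.
\]
It follows that
\[
\tfrac12\partial\alpha=(1-\kappa u)(\alpha+1-\kappa u),\qquad \partial(\kappa u-\log\kappa)=-(1-\kappa u)^2.
\]
Adding these, $\partial F=\alpha\,\partial\log\theta$. So $F-F^*$ is constant. Both functions tend to $0$ with $\theta$, and thus $F^*=F$.
\end{proof}

\section{Short chains and an exponential formula}\label{sec:short}

Call a maximal chain \emph{prime} if the root changes exactly once along it. Let $b_n(\ell)$ be the number of prime chains of length $\ell$ in $\tam_n$.

\begin{prop}\label{prop:exp}
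We have
\[
\sum_{n\ge1}Z_n(t)X^{n-1}=\exp\Big(\sum_{n\ge2}\sum_\ell b_n(\ell)\frac{t^\ell}{\ell!}X^{n-1}\Big).
\]
Moreover, $b_{s+1}(\ell)=0$ for $\ell<2s-1$, and $b_2(1)=b_3(3)=1$ and $b_4(5)=2$.
\end{prop}

\begin{proof}
Let $n=x_0>x_1>\dots>x_m=1$ be the successive roots along a maximal chain. By Lemma \ref{lem:basic}(2), a node that has left the left arm never returns to it, and a node on the right arm stays there. So $x_i$ is on the left arm until it is the root, and on the right arm afterwards. The nodes $x_i$ therefore cut every tree of the chain into pieces on the intervals $[x_i,x_{i-1}]$, consecutive pieces sharing one node.

The nodes strictly between the two nodes of a rotation lie on neither arm. So each rotation takes place within one piece, and the rotations of each piece form a prime chain. Conversely, take prime chains on these intervals. A rotation that does not change the root of its piece can be performed whatever the state of the other pieces. The root change of the $i$-th piece changes the root of the whole tree exactly when those of the earlier pieces have been performed.

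Maximal chains with $m$ root changes thus correspond to $m$-tuples of prime chains, together with a shuffle in which the root changes occur in order. Summing over all tuples, symmetry shows that these shuffles make up a fraction $1/m!$ of all shuffles. This is the exponential formula.

In a prime chain of $\tam_{s+1}$, the root changes by a rotation from $((\emptyset,B),\emptyset)$ to $(\emptyset,(B,\emptyset))$, where $|B|=s-1$. By Lemma \ref{lem:shortest}, at least $s-1$ steps precede it and at least $s-1$ follow. For $s\le3$, the same lemma gives exactly one chain of length $2s-1$ for each $B$.
\end{proof}

Nelson defines $\nofull_i(n)$ as the set of maximal chains of length $n+i$ in $\tam_n$ having no plus-full-sets. We need only his identity \cite[Section 5]{Nel}
\begin{equation}\label{eq:nelson}
c_n(n+i)=\sum_{k=1}^n\binom{n+i}{k+i}\#\nofull_i(k).
\end{equation}
The following was conjectured at the end of \cite{Nel}.

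\begin{cor}\label{cor:nelson}
For $i\ge-1$ and for $i\ge0$, respectively,
\[
\#\nofull_i(2i+3)=\prod_{j=1}^{i+1}\binom{3j-1}2,\qquad \#\nofull_i(2i+2)=\frac i5\prod_{j=1}^{i+1}\binom{3j-1}2.
\]
\end{cor}

\begin{proof}
By \eqref{eq:nelson}, the series $\sum\#\nofull_i(n)X^{n-1}t^{n+i}/(n+i)!$ is $e^{-Xt}$ times the series in Proposition \ref{prop:exp}. So it is the same exponential with the term $n=2$ omitted. The remaining terms $X^st^\ell$ of the exponent have $s\ge2$ and $\ell\ge2s-1$.

Let $k=i+1$. A product of $m$ such terms equal to $X^{2k}t^{3k}$ has $m\le k$ and $3k\ge4k-m$. So it consists of $k$ factors $X^2t^3/3!$, and
\[
\#\nofull_i(2i+3)=\frac{(3k)!}{6^kk!}=\prod_{j=1}^k\binom{3j-1}2.
\]
In the same way, a product equal to $X^{2k-1}t^{3k-1}$ has $m=k-1$. There is none if $k=1$. Otherwise it consists of one factor $2X^3t^5/5!$ and $k-2$ factors $X^2t^3/3!$. Hence
\[
\#\nofull_i(2i+2)=\frac{(3k-1)!}{60\cdot6^{k-2}(k-2)!}=\frac{k-1}5\cdot\frac{(3k)!}{6^kk!}.\qedhere
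\]
\end{proof}

\begin{thm}\label{thm:linear}
Fix $\beta\ge2$. Uniformly for $n-1\le\ell\le\min(\beta n,N)$,
\[
c_n(\ell)=n^{\min(\ell,\,2\ell-2n)}\,e^{O(n)}.
\]
\end{thm}

\begin{proof}
Lemma \ref{lem:basic}(1) gives $c_n(\ell)\le n^\ell$. Suppose $\ell\le2n-2$. Every product contributing to $c_n(\ell)/\ell!$ in Proposition \ref{prop:exp} has $m\ge2n-2-\ell$ factors. Each factor satisfies $b_{s+1}(\ell')/\ell'!\le s^{\ell'}/\ell'!\le e^{\ell'}$, since $\ell'\ge s$. There are at most $2^{n+\ell}$ choices of sizes and lengths. So
\[
c_n(\ell)\le e^{O(n)}\,\ell!/(2n-2-\ell)!\le n^{2\ell-2n}e^{O(n)}.
\]

For the lower bound, first let $\ell\ge2n$, with $n$ large. Choose a depth of the balanced tree at which the sizes are $w$ or $w+1$, where $w$ is bounded but large in terms of $\beta$. In Lemma \ref{lem:parallel} we avoid the two extreme subtrees at this depth. Then $d$ does not depend on which subtrees are chosen, and $2n-d$ is of order $\log n$. So $\ell-d$ lies between $w$ and $\beta n$. It is therefore a sum of integers $\ell_i\in[w,\binom w2]$, with no more terms than there are available subtrees. Each $c_{w_i}(\ell_i)$ is positive by Lemma \ref{lem:skew}, and Lemma \ref{lem:parallel} gives $c_n(\ell)\ge n^\ell e^{-O(n)}$.

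Now let $\ell=n+k$ with $k<n$. By \eqref{eq:nelson}, $c_{n+1}(\ell+1)\ge c_n(\ell)$. Hence, for large $k$,
\[
c_n(\ell)\ge c_k(2k)\ge k^{2k}e^{-O(k)}\ge n^{2k}e^{-O(n)}.
\]
For bounded $k$, it suffices that $c_n(\ell)\ge1$.
\end{proof}

\section{A formula for the growth of the number of maximal chains of length $\ell$}\label{sec:main}

By Proposition \ref{prop:value}, we may regard $\gamma$ as a continuous function of $\alpha\in[0,1]$, with $\gamma(0)=1/\pi$ and $\gamma(1)=\sqrt e/8$.

\begin{thm}\label{thm:main}
Let $\ell=\ell(n)\le\binom n2$ satisfy $\ell/n\to\infty$. Then
\[
\frac{c_n(\ell)^{1/\ell}}n=\gamma\Big(\ell\Big/\binom n2\Big)+o(1),
\]
where $\gamma$ is the function of Definition \ref{def:gamma}.
\end{thm}

\begin{proof}
Passing to subsequences, we may assume that $\ell/N\to\alpha\in[0,1]$. There are three cases.

First suppose $0<\alpha<1$, and take the corresponding $\kappa$. Theorems \ref{thm:upper}(2) and \ref{thm:lower}, with Propositions \ref{prop:match} and \ref{prop:value}, give
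\[
c_n(\ell)\,\frac{(2\theta n)^\ell}{\ell!}=e^{(F+o(1))N}.
\]
By Stirling's formula, $c_n(\ell)^{1/\ell}/n\to\frac\alpha{4\theta}e^{F/\alpha-1}=\gamma(\alpha)$.

Next suppose $\alpha=1$. For every $\kappa$, Theorem \ref{thm:upper}(2) gives $\limsup c_n(\ell)^{1/\ell}/n\le e^{F-1}/(4\theta)$. By \eqref{eq:zero}, this tends to $\sqrt e/8$ as $\kappa\to0$. For the lower bound, $P_n$ has $2^{n-1}$ ideals, and an ideal of size $\ell-2n$ can be completed to $P_n$ in at most $n^{N-\ell+2n}$ ways. So some ideal $J$ of that size has $e(J)\ge c_n(N)\,2^{-n}n^{-(N-\ell+2n)}$. Apply Lemma \ref{lem:skew} and \eqref{eq:longest}.

Finally suppose $\alpha=0$. Theorem \ref{thm:upper}(1) with $t=\pi\ell/n$ gives
\[
c_n(\ell)\le\ell!\,t^{-\ell}Z_n(t)\le(n/\pi)^\ell\exp\big(nL\log L+O(\ell/L)+O(\log\ell)\big).
\]
Since $n=o(\ell)$ and $L$ is arbitrary, this is the required upper bound.

For the lower bound, let $\beta=\ell/n$, so that $\beta\to\infty$ and $\beta=o(n)$. Fix a large $M$. Choose a depth of the balanced tree at which the sizes are $w$ or $w+1$, with $M\beta\le w\le3M\beta$. Apply Lemma \ref{lem:parallel} to all $m\sim n/w$ subtrees at this depth, dividing $\ell^*=\ell-d\sim\ell$ into parts $\ell_i$ that differ by at most one. For large $n$, the ratios $\ell_i/\binom{w_i}2$ lie in $[1/(2M),3/M]$. Since $w\to\infty$, the first case gives
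\[
c_{w_i}(\ell_i)\ge\big((\gamma_M-o(1))w\big)^{\ell_i},\qquad\text{where }\gamma_M=\min_{[0,3/M]}\gamma.
\]
The multinomial coefficient $\ell^*!/\prod\ell_i!$ is the largest term in the expansion of $(1+\dots+1)^{\ell^*}=m^{\ell^*}$. So it is at least $m^{\ell^*}/\binom{\ell^*+m}m=m^{\ell^*}e^{-o(\ell)}$. Also $n\log w=o(\ell)$. Lemma \ref{lem:parallel} now gives $c_n(\ell)\ge(\gamma_Mn)^\ell e^{-o(\ell)}$, and $\gamma_M\to1/\pi$ as $M\to\infty$.
\end{proof}

For example, if $\ell=\lfloor n^{3/2}\rfloor$, then $\tam_n$ has $((1+o(1))n/\pi)^\ell$ maximal chains of length $\ell$. If $\ell=\lfloor3n/2\rfloor$, Theorem \ref{thm:linear} gives only $n^{n+o(n)}$ chains, far fewer than $n^\ell$.

For $\ell=\lfloor\beta n\rfloor$ with $\beta>2$, Theorem \ref{thm:linear} shows that $c_n(\ell)^{1/\ell}/n$ stays between positive constants. Our upper bound neglects the minor rotations, which in this range can make up a positive proportion of the chain, and we have not determined the limit. We end with a conjecture.

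\begin{conjecture}
For every $\beta>2$, the limit of $c_n(\lfloor\beta n\rfloor)^{1/(\beta n)}/n$ exists and is an analytic function of $\beta$.
\end{conjecture}

\end{document}
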